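\documentclass[10pt]{amsart}
\usepackage{amssymb,enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\val}{\mathrm{val}_p}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\zinf}{\{0,\infty\}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\lb}{{[\![}}
\newcommand{\rb}{{]\!]}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
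\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[Ihara's lemma and $\mu$-invariants]{Ihara's lemma and $\mu$-invariants in residually reducible Hida families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pollack and Wake studied cuspidal Hida families of prime tame level $N\equiv 1 \pmod p$ that meet an Eisenstein family. Under three numerical hypotheses, they showed that the trivial branch of the two-variable $p$-adic $L$-function is $U_p-1$ times a unit. We give a short proof, based on Ihara's lemma and a computation with $2\times2$ matrices in weight two.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorem of Pollack and Wake}
In \cite{PW}, Pollack and Wake determined the Iwasawa invariants along the $5$-adic Hida family through $X_0(11)$: in weight $k$, they are $\lambda=0$ and $\mu=1+\mathrm{val}_5(k)$. This is one case of a general theorem, which we reprove here.

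Fix primes $p\ge5$ and $N\equiv1\pmod p$, and an even integer $k_0$ with $0<k_0<p-1$. Consider the ordinary Hecke algebra of tame level $\Gamma_0(N)$, formed with the Atkin--Lehner operator $w_N$ in place of $U_N$. Let $\T$ be its completion at the maximal ideal $\m$ where $w_N=-1$ and the residual representation is $1\oplus\omega^{k_0-1}$. Let $\T^0$ be the cuspidal quotient of $\T$. Both are algebras over the Iwasawa algebra $\Lambda$.

These algebras act on the module $X$ of $\Lambda$-adic modular symbols of sign $+$ and on its cuspidal submodule $X^0$. The Mazur--Kitagawa construction gives a symbol $\cL_p^+(\m)\in X^0\lb\Z_p^\times\rb$ (see Section~\ref{sec:symbols}), and a $p$-adic $L$-function is its coordinate in a basis. For an eigenform $g$ in the family, let $\varpi_g$ be a uniformizer of its $p$-adic Hecke field, and let $f_g$ be the residue degree of that field. Finally, fix a surjection $\log_N\colon\F_N^\times\to\F_p$ and an element $\zeta\in\F_N^\times$ of order $p$.

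\begin{thm}[Pollack--Wake]\label{thm:main}
Suppose that
\begin{enumerate}[label=(\alph*)]
\item $p\nmid B_{k_0}$,
\item $\sum_{i=1}^{p-1}i^{k_0-2}\log_N(1-\zeta^i)\ne0$, and
\item $\log_N(p)\neq0$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item $X$ is free over $\T$ with basis $\zinf$, and $X^0$ is free over $\T^0$ with basis $e=(U_p-1)\zinf$. The Eisenstein ideal is generated by $U_p-1$.
\item Write $\cL_p^+(\m)=L_p^+(\m)\cdot\zinf=L_p^+(\m)^0_e\cdot e$. On the trivial branch,
\[
L_p^+(\m,\omega^0)=(U_p-1)\cdot L_p^+(\m,\omega^0)^0_e,
\]
and $L_p^+(\m,\omega^0)^0_e$ is a unit.
\item The specialization of $L_p^+(\m,\omega^0)$ at a cuspidal eigenform $g$ of nonzero weight has invariants $\mu(g)=\ord_{\varpi_g}(a_p(g)-1)$ and $\lambda(g)=0$.
\item For every integer $k\ne0$,
\[
\sum_g f_g\,\mu(g)=\val(N-1)+\val(k),
\]
where $g$ runs over the $\Q_p$-conjugacy classes of eigenforms of weight $k$ for $\T^0$. In particular, if $\val(k)>M\rank_\Lambda\T^0$, then $\mu(g)>M$ for some $g$.
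\item If $\prod_{i=1}^{N-1}i^{(\sum_{j=1}^{i-1}j^{k_0-1})}$ is not a $p$-th power modulo $N$, then $\T^0=\Lambda$, and the unique form of weight $k\neq 0$ has $\mu=\val(N-1)+\val(k)$.
\end{enumerate}
\end{thm}

This is the main theorem of \cite{PW}, in the precise form given in \S5.5 there. For $k\ge2$ the forms in (4) are classical and each class is counted once. For $k<2$ they are counted with multiplicity, as in \cite[\S2.4]{PW}.

The factors $f_g$ in (4) do not appear in \cite{PW}. The formula printed there agrees with (4) if conjugacy is taken over the maximal unramified extension of $\Q_p$. Over $\Q_p$ itself the factors cannot be dropped, as Example~\ref{ex:131} shows.

\subsection{The method}
The difficulty lies in part (1). The proof in \cite{PW} identifies $X$ with the dualizing module of $\T$. This takes Ohta's $\Lambda$-adic Eichler--Shimura theorem, a descent from $\Gamma_1(N)$ to $\Gamma_0(N)$, and a duality theory for Hecke algebras containing $w_N$. The structure of $\T$ is then imported from the deformation-theoretic papers \cite{Deo,Wake,WWE}.

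We use none of these results. Instead we bound the determinant of $U_p-1$ on $X^0$ from both sides.
\begin{itemize}
\item The Eisenstein symbol of tame level one gives an Eisenstein symbol in $X$ whose boundary is an Euler factor $\xi$ at $N$. By Ihara's lemma this symbol is primitive, so $\xi$ divides the determinant.
\item In weight two, the Steinberg relation at $N$ shows that the determinant divides $N-1$, which is the value of $\xi$ there.
\end{itemize}
Since the bounds agree, linear algebra gives $(U_p-1)X=X^0$. Freeness, the generator of the Eisenstein ideal and the sum formula all follow from this comparison.

Beyond the basic theory of modular symbols and Hida families, we quote only classical results, each stated where it is used. They are the local properties of weight two Galois representations, the amalgam decomposition and congruence subgroup property of $\SL_2(\Z[1/N])$, and the theorems of Herbrand, Thaine and Stickelberger. Thaine's theorem serves to deduce from (b) the vanishing of an even part of the class group of $\Q(\zeta_p)$. That vanishing is a standing assumption in \cite{Deo}.

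\subsection{Earlier work}
The model for part (1) is Mazur's theorem on the winding homomorphism \cite[\S II.18]{Mazur}. Producing congruences from Ihara's lemma is an idea of Ribet \cite{Ribet84}. Deducing freeness from two matching bounds is the principle of Diamond's numerical criterion \cite{Diamond}, and Lemma~\ref{lem:det} is an elementary instance of that principle.

Section~\ref{sec:galois} uses the method of \cite{Ribet76}, which was developed for this Eisenstein ideal in \cite{CE,WWE,Wake,Deo}. The closest of these is \cite{Deo}, where one off-diagonal module is likewise generated by inertia at $N$. The form of the Steinberg relation comes from \cite{WWE}. Our argument is shorter because it needs only an upper bound in one weight, and this can be read from one row of that relation.

The passage from (1) to (2) and (3) is that of \cite{BP,PW}. The rank criterion in (5) is due to Merel for $k_0=2$ and to Wake and Deo in general. Its link with class groups is found in \cite{Lec,Deo}.

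\subsection{Structure of paper}
Section~\ref{sec:axiom} contains the linear algebra, and Section~\ref{sec:symbols} defines the modular symbols. Section~\ref{sec:mazur} proves the two bounds and the theorem. Appendix~\ref{app} recalls the proof of Hida's control theorem at the level we need.

\section{Axiomatics}\label{sec:axiom}

Let $A$ be a noetherian local domain and $X$ a free $A$-module of finite rank. Suppose we are given
\begin{itemize}
\item a linear map $\phi\colon X\to A$ with kernel $X^0$, and $x_0\in X$ with $\phi(x_0)=1$;
\item an endomorphism $t$ of $X$ with $tX\subset X^0$ that is nilpotent on $X/\m_AX$.
\end{itemize}
The module $X^0$ is free. Put $D=\det(t\mid X^0)$.

\begin{lem}\label{lem:det}
Let $\xi\in A$, and assume that
\begin{enumerate}[label=(\roman*)]
\item there is $y\in X\setminus\m_AX$ with $ty=0$ and $\phi(y)=\xi$;
\item $\val(w(D))\le\val(w(\xi))<\infty$ for some local homomorphism $w\colon A\to\Z_p$.
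\end{enumerate}
Then $D\in\xi A^\times$, $X=A[t]x_0$, and $X^0=tX$.
\end{lem}

\begin{proof}
By (i), $X/Ay$ is free of the same rank as $X^0$, and $t|_{X^0}$ factors as
\[
X^0\xrightarrow{\ \iota\ }X/Ay\xrightarrow{\ \bar t\ }X^0 .
\]
The cokernel of the natural map $\iota$ is $A/\xi$, so $\det\iota=\xi$ in suitable bases. Hence $D=\xi\det\bar t$. By (ii), $\det\bar t$ is a unit, so $tX=X^0$. Then $X=Ax_0+tX$, and Nakayama's lemma gives $X=A[t]x_0$.
\end{proof}

\section{Modular symbols}\label{sec:symbols}

\subsection{Setup}
Every congruence subgroup $\Gamma\subset\Gamma_1(p)$ is a free group. Let $\cM(\Gamma)$ be the first homology of its compact modular curve relative to the cusps, with $\Z_p$-coefficients. Let $\cS(\Gamma)$ be the kernel of the boundary map $\partial\{\alpha,\beta\}=[\alpha]-[\beta]$. Manin's presentation and Poincar\'e duality give
\begin{equation}\label{eq:two}
\cM(\Gamma)=\bigl(\mathrm{Div}^0(\mathbb P^1(\Q))\otimes\Z_p\bigr)_\Gamma\cong\Hom(\Gamma,\Z_p).
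\end{equation}
In the last description, pullback to a subgroup is restriction. Moreover, the value of a symbol on the oriented generator of the stabilizer of a cusp is the coefficient of that cusp in its boundary.

For $M\in\{1,N\}$ and $r\ge1$, put $\Gamma_{M,r}=\Gamma_0(M)\cap\Gamma_1(p^r)$. The operators $T_\ell$ for $\ell\nmid Np$, the diamond operators $\dia a$, and $U_p=\sum_{j=0}^{p-1}\smat1j0p$ act on symbols and on cusps. Let $N^{1/2}$ be the square root of $N$ in $1+p\Z_p$. When $M=N$, we define $w_N$ by a matrix
\begin{equation}\label{eq:W}
W=\begin{pmatrix}Na&b\\Np^rc&Nd\end{pmatrix},\qquad \det W=N,\qquad Nd\equiv N^{1/2}\pmod{p^r}.
\end{equation}
It is an involution commuting with the other operators. Any other choice with $d\equiv1\pmod p$ differs from it by a diamond operator, and gives the same Hecke algebra and the same $\m$.

A subscript $\m$ denotes the largest summand on which
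\[
U_p-1,\qquad T_\ell-1-\ell^{k_0-1},\qquad \dia a-a^{k_0-2},\qquad w_N+1
\]
are topologically nilpotent, the last being omitted when $M=1$. A superscript $+$ denotes the part fixed by complex conjugation. Put
\[
X_r=\cM(\Gamma_{N,r})^+_\m,\qquad X^0_r=\cS(\Gamma_{N,r})^+_\m,\qquad X=\varprojlim X_r,\qquad X^0=\varprojlim X_r^0 .
\]
(In \cite{PW} these are written as the minus parts of the Poincar\'e dual cohomology groups.) Define $Z_r,Z_r^0,Z,Z^0$ in the same way with $M=1$.

The diamond operators make the four limits modules over $\Lambda=\Z_p\lb1+p\Z_p\rb$. Specialization to weight $k$ is the map $\Lambda\to\Z_p$ with $\dia a\mapsto a^{k-2}$. The following standard fact is proved in Appendix~\ref{app}.

\begin{prop}[Hida]\label{prop:hida}
The $\Lambda$-modules $X$ and $Z$ are free of finite rank, and their specializations to weight $2$ are $X_1$ and $Z_1$.
\end{prop}

\subsection{Cusps}\label{sec:cusps}
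Write the cusps of $\Gamma_{N,r}$ as fractions $u/v$ in lowest terms. Those with $p\mid v$ span a Hecke-stable submodule of $\Z_p[\text{cusps}]$ on which $U_p$ is topologically nilpotent. Indeed, $U_p$ raises the power of $p$ in $v$, and once $p^r\mid v$ the $p$ cusps $(u+jv)/pv$ are equivalent.

The remaining cusps are classified by $\pm v\bmod p^r$ and by whether $N\mid v$. The operator $\dia a$ multiplies $v \bmod p^r$ by $a$, so the group $(\Z/p^r\Z)^\times/\{\pm1\}\times\{1,w_N\}$ permutes them simply transitively. Modulo the cusps with $p\mid v$, complex conjugation and $U_p$ act trivially, and $T_\ell$ acts as $1+\ell\dia\ell$.

It follows that $\Z_p[\text{cusps}]_\m$ has sign $+$ and is free on the projection of $[0]$ over the group ring of $(1+p\Z_p)/(1+p^r\Z_p)$. In the limit, $\partial$ gives an exact sequence
\begin{equation}\label{eq:boundary}
0\to X^0\to X\xrightarrow{\ \phi\ }\Lambda\to0,\qquad \phi(\zinf)=1,\qquad \phi\circ U_p=\phi .
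\end{equation}
There is a similar sequence for $Z$. Both split over $\Lambda$, so Proposition~\ref{prop:hida} holds for $X^0$ and $Z^0$ as well.

The algebras $\T$ and $\T^0$ are the inverse limits of the Hecke algebras of $M_2(\Gamma_{N,r})_\m$ and $S_2(\Gamma_{N,r})_\m$. By the classical Eichler--Shimura isomorphism, these Hecke algebras act faithfully on $\cM(\Gamma_{N,r})_\m$ and $\cS(\Gamma_{N,r})_\m$, and each sign of the latter is rationally dual to $S_2(\Gamma_{N,r})_\m$. As the boundary has sign $+$, it follows that $\T$ acts faithfully on $X$ and $\T^0$ on $X^0$. The Eisenstein ideal is the annihilator of $X/X^0$.

\subsection{The two-variable $L$-symbol}
The Mazur--Kitagawa symbol is
\[
\cL_p^+(\m)=\varprojlim_r\sum_{a\in(\Z/p^r\Z)^\times}U_p^{-r}\{\infty,a/p^r\}\otimes[a],
\]
where each modular symbol is projected to $X_r$. All the endpoints have denominator divisible by $p$, so $\cL_p^+(\m)\in X^0\lb\Z_p^\times\rb$. Since $\sum_a\{\infty,a/p^r\}=(U_p^r-U_p^{r-1})\{\infty,0\}$, its value at the trivial character is
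\begin{equation}\label{eq:mass}
-U_p^{-1}(U_p-1)\zinf .
\end{equation}
The $\omega^0$-branch of an element of $\T\lb\Z_p^\times\rb$ is its image in $\T\lb\Z_p^\times/\mu_{p-1}\rb=\T\lb u\rb$, where $u=[1+p]-1$, and likewise for $\T^0$.

\section{Mazur's case}\label{sec:mazur}

From now on we assume (a)--(c), and we put $t=U_p-1$ and $\chi=\omega^{k_0-1}$. We write $\varepsilon$ for the $p$-adic cyclotomic character, and $I_\ell\subset G_\ell\subset G_\Q$ for inertia and decomposition groups at $\ell$.

\subsection{Cyclotomic fields}
Hypotheses (a) and (b) enter only through the following lemma.

\begin{lem}\label{lem:cyc}\hfill
\begin{enumerate}
\item A class in $H^1(\Q,\F_p(\chi^{-1}))$ that is unramified everywhere is zero.
\item A class in $H^1(\Q,\F_p(\chi))$ that is unramified outside $p$ and trivial on $G_N$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
Restriction to $\Q(\zeta_p)$ is injective on both groups. Let $\mathrm{Cl}$ be the $p$-part of the class group of that field, and denote eigenspaces by superscripts. Herbrand's theorem \cite[Theorem 6.17]{Wash} says that $\mathrm{Cl}^{\chi^{-1}}=0$ when $p\nmid B_{k_0}$. By class field theory, this proves (1).

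For (2), put $\theta=\omega^{2-k_0}$ and $E=\Z[\zeta_p,1/p]^\times$. As $\theta$ is even, the unit theorem shows that $(E/E^p)^\theta$ is one-dimensional. It contains
\[
\eta=\prod_{i=1}^{p-1}(1-\zeta_p^i)^{i^{k_0-2}} .
\]
By (b), $\eta$ is not a $p$-th power at some prime above $N$. Being an eigenvector, it is not a $p$-th power at any of them. In particular, $\eta$ spans $(E/E^p)^\theta$.

Next, $\mathrm{Cl}^\theta=0$. This is clear if $\theta=1$. If $\theta\neq1$, then $\eta$ is a cyclotomic unit up to $p$-th powers, so the $\theta$-part of $(\text{units}/\text{cyclotomic units})\otimes\Z_p$ vanishes. By Thaine's theorem \cite{Thaine}, \cite[\S15.2]{Wash}, the exponent of that $\theta$-part kills $\mathrm{Cl}^\theta$.

By Kummer theory, a class as in (2) comes from an element $\alpha\in(\Q(\zeta_p)^\times\otimes\F_p)^\theta$ whose valuations away from $p$ are divisible by $p$. Since $\mathrm{Cl}^\theta=0$, it lies in $(E/E^p)^\theta$ and is a power of $\eta$. It is also a $p$-th power at a prime above $N$, so it is trivial.
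\end{proof}

\subsection{The Eisenstein ideal in weight two}\label{sec:galois}
Let $R$ be the Hecke algebra of $S_2(\Gamma_{N,1})_\m$. It is reduced, because $U_p$ is semisimple on ordinary forms. Thus $K=R[1/p]$ is a product of fields, one for each conjugacy class of eigenforms. The representations attached to these forms give a continuous $\rho\colon G_\Q\to\mathrm{GL}_2(K)$ with the following properties \cite[Theorem 3.1]{DDT}, \cite[Theorem 2.1.4]{Wiles}.
\begin{itemize}
\item It is irreducible on each factor and unramified outside $Np$, with $\tr\rho(\Frob_\ell)=T_\ell$ and $\det\rho=\omega^{k_0-2}\varepsilon$.
\item On $G_p$ it has an unramified quotient of rank one, on which $\Frob_p$ acts by $U_p$.
\item A factor that is old at $N$ is unramified at $N$. A factor that is new at $N$ has $a_N=-w_N=1$, and its restriction to $G_N$ has the form $\smat\varepsilon*01$.
\end{itemize}

\begin{prop}\label{prop:upper}
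Every eigenform for $R$ is new at $N$, and $R/tR$ is a quotient of $\Z_p/(N-1)$.
\end{prop}

\begin{proof}
We may assume $R\ne0$, and we write $\m$ for its maximal ideal. Choose $\sigma\in I_p$ with $\varepsilon(\sigma)=-1$. Write $\rho=\smat abcd$ in a basis for which $c(G_p)=0$ and $\rho(\sigma)=\smat{-1}001$. By Chebotarev's theorem, $\tr\rho$ takes values in $R$ and reduces to $\chi+1$. Comparing $\tr\rho(g)$ with $\tr\rho(\sigma g)$ shows that $a$ and $d$ take values in $R$, with
\[
a\equiv\chi,\qquad d\equiv1\pmod\m .
\]
Let $B,C\subset K$ be the $R$-modules spanned by the values of $b$ and $c$. They are finitely generated, as $G_\Q$ is compact.

\emph{Step 1: $B$ is spanned by $b(G_N)$, and $C$ by $c(I_N)$.} Let $\beta\colon B\to R/\m$ be a linear map that kills $b(G_N)$. The identity $b(gh)=a(g)b(h)+b(g)d(h)$ shows that $\beta\circ b$ is a cocycle with values in $\F_p(\chi)$. By Lemma~\ref{lem:cyc}(2) it is a coboundary, that is, a multiple of $\chi-1$. It vanishes at $\sigma$, so it is zero. Thus $\beta=0$, and Nakayama's lemma gives the first claim. For a linear map $\beta\colon C\to R/\m$ that kills $c(I_N)$, argue in the same way with the cocycle $\chi^{-1}\cdot(\beta\circ c)$ and Lemma~\ref{lem:cyc}(1).

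\emph{Step 2: the Steinberg relation.} By irreducibility, $C$ has nonzero image in each factor of $K$. By Step 1 each factor is therefore ramified at $N$, and hence new at $N$. The shape of $\rho|_{G_N}$ now gives
\[
\rho(I_N)=1+\Z_p(\rho(\tau)-1),\qquad (\rho(\tau)-1)(\rho(g)-1)=0\quad(g\in G_N),
\]
where $\tau\in I_N$ lifts a generator of tame inertia. So $C=Rc(\tau)$ and $c(\tau)\in K^\times$. Rescale a basis vector so that $c(\tau)=1$ and $C=R$. As $\rho(\tau)-1$ is nilpotent,
\[
\rho(\tau)-1=\begin{pmatrix}x&-x^2\\1&-x\end{pmatrix}\qquad\text{for some }x\in\m .
\]
The bottom row of the relation reads
\begin{equation}\label{eq:row}
a(g)-1=x\,c(g),\qquad b(g)=x\,(d(g)-1)\qquad(g\in G_N).
\end{equation}
By Step 1, the second equation gives $B\subset x\m$.

\emph{Step 3: $tR=xR$.} Since $B\subset x\m$, the function $d$ is a character modulo $x\m$. It has pro-$p$ image and is unramified outside $N$. By the Kronecker--Weber theorem it factors through $\Gal(\Q(\zeta_N)/\Q)=\F_N^\times$, which is generated by $\tau$. In this group $\Frob_p=\tau^s$, and $p\nmid s$ by (c). Hence
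\[
U_p=d(\Frob_p)\equiv(1-x)^s\equiv1-sx\pmod{x\m},
\]
so $t$ is a unit multiple of $x$.

\emph{Step 4: the quotient.} Modulo $x$ we have $b\equiv0$ and $d\equiv1$, so $a\equiv\det\rho$. Every $T_\ell$ is then congruent to an element of $\Z_p$, as are $U_p$, $w_N$ and the diamond operators. So $\Z_p$ surjects onto $R/xR$. The first equation of \eqref{eq:row}, for $g$ a Frobenius element at $N$, gives $N\equiv1\pmod x$.
\end{proof}

\subsection{The Eisenstein symbol}
Put $\delta=\smat N001$. We use Ihara's lemma in the following form.

\begin{lem}[Ihara]\label{lem:ihara}
Let $h\colon\Gamma_1(p)\to\F_p$ be a homomorphism such that $h(\gamma)=h(\delta\gamma\delta^{-1})$ for all $\gamma\in\Gamma_{N,1}$. Then, for some integer $m\geq1$, the value $h(\gamma)$ depends only on $\gamma\bmod m$.
\end{lem}

\begin{proof}
Let $\widetilde\Gamma\subset\SL_2(\Z[1/N])$ consist of the matrices congruent to $\smat1*01$ modulo $p$. It is dense in $\SL_2(\Q_N)$, so it is the amalgam of $\Gamma_1(p)$ and $\delta^{-1}\Gamma_1(p)\delta$ along $\Gamma_{N,1}$ \cite[\S II.1.4]{Serre}. Hence $h$ extends to $\widetilde\Gamma$. Every subgroup of finite index in $\SL_2(\Z[1/N])$ contains a principal congruence subgroup \cite{Men}. Apply this to the kernel of the extension.
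\end{proof}

Define $\xi=N-\dia{N^{-1/2}}\in\Lambda$. Its value in weight $k$ is $\xi_k=N^{1-k/2}(N^{k/2}-1)$, so
\begin{equation}\label{eq:xi}
\xi_2=N-1,\qquad \val(\xi_k)=\val(N-1)+\val(k).
\end{equation}

\begin{prop}\label{prop:lower}
There is $y\in X\setminus\m_\Lambda X$ with $ty=0$ and $\phi(y)=\xi$.
\end{prop}

\begin{proof}
An eigenform $f\in S_2(\Gamma_1(p))_\m$ would give the eigenform $f-f|w_N=f(q)-Nf(q^N)$ for $R$, which is old at $N$. By Proposition~\ref{prop:upper} there is none. So $Z^0_1=0$, and $Z^0=0$ by Nakayama's lemma. Let $z\in Z$ be the projection of $\zinf$. Then $tz\in Z^0$, so $tz=0$.

Let $\pi^*$ denote pullback from $\Gamma_{1,r}$ to $\Gamma_{N,r}$. It commutes with $T_\ell$, $U_p$, $\dia a$, complex conjugation and the transition maps in $r$. Therefore
\[
y=\tfrac12(1-w_N)\pi^*z
\]
lies in $X$ and is killed by $t$. Two cusps lie above $[0]$. One is $[0]$, with ramification index $N$. The other is unramified, and its denominator is divisible by $N$ and congruent to $1$ modulo $p^r$. Since $W(0)=b/Nd$, this second cusp is $\dia{N^{-1/2}}w_N[0]$. Setting $w_N=-1$ gives $\phi(y)=\xi$.

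Now suppose that $y\in\m_\Lambda X$. Let $h\colon\Gamma_1(p)\to\F_p$ be the image of $z$ in $Z_1/p$, viewed through \eqref{eq:two}. As $y$ vanishes in $X_1/p$, we have $h(\gamma)=h(W\gamma W^{-1})$ on $\Gamma_{N,1}$. By \eqref{eq:W}, $W\in\Gamma_1(p)\delta$, so Lemma~\ref{lem:ihara} applies and provides a modulus $m$.

For $p\nmid v$, the stabilizer of $u/v$ in $\Gamma_1(p)$ is generated by
\[
P_{u/v}=1+p\begin{pmatrix}-uv&u^2\\-v^2&uv\end{pmatrix}.
\]
By Section~\ref{sec:cusps}, the boundary of $z$ at level $\Gamma_1(p)$ is $\frac1{p-1}\sum_{a\in\F_p^\times}\omega(a)^{2-k_0}\dia a[0]$, up to cusps with denominator divisible by $p$. Hence
\[
h(P_0)\ne0,\qquad h(P_{u/v})=v^{2-k_0}h(P_0).
\]
Take $v$ prime to $m$ and a primitive root modulo $p$. Then $P_{m/v}\equiv P_0^{v^2}\pmod m$, so $v^{2-k_0}\equiv v^2\pmod p$. This contradicts $0<k_0<p-1$.
\end{proof}

\subsection{Results}
Let $F(Y)\in\Lambda[Y]$ be the characteristic polynomial of $t$ on $X^0$, and let $F_k\in\Z_p[Y]$ be its specialization to weight $k$.

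\begin{proof}[Proof of Theorem \ref{thm:main}(1)--(4)]
We apply Lemma~\ref{lem:det} to \eqref{eq:boundary}, with $x_0=\zinf$ and $w$ the specialization to weight $2$. Condition (i) is Proposition~\ref{prop:lower}. By multiplicity one for newforms, $X_1^0\otimes\Q_p$ is free of rank one over $K$. So $t$ has the same determinant on $X_1^0$ as on $R$, and the valuation of this determinant is the length of $R/tR$. Condition (ii) thus follows from Proposition~\ref{prop:upper} and \eqref{eq:xi}. We conclude that
\begin{equation}\label{eq:key}
X=\Lambda[t]\zinf,\qquad X^0=tX=\Lambda[t]e,\qquad F(0)\in\xi\Lambda^\times .
\end{equation}

(1) Each element of $\T$ agrees on $\zinf$, and hence on $X$, with a polynomial in $t$. By faithfulness, $\T=\Lambda[t]$ and $X$ is free on $\zinf$. In the same way, $X^0$ is free on $e$ over $\T^0=\Lambda[t]\cong\Lambda[Y]/(F)$. This ring is nonzero, since $F(0)$ is not a unit. The annihilator of $X/X^0=X/tX$ is $t\T$.

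(2) The displayed identity holds because $e=t\zinf$. By \eqref{eq:mass}, the power series $L_p^+(\m,\omega^0)^0_e\in\T^0\lb u\rb$ has constant term $-U_p^{-1}$, so it is a unit.

(3) By (2), the specialization at $g$ is $a_p(g)-1$ times a unit power series. The factor $a_p(g)-1$ is nonzero, because $t$ divides $\xi$ in $\T^0$ and $\xi$ vanishes only in weight zero.

(4) The classes $g$ correspond to the irreducible factors of $F_k$, and the Hecke field of $g$ is generated by the root $a_p(g)-1$. Up to sign, the constant term of the factor is the norm of this root, so its valuation is $f_g\mu(g)$. Therefore $\sum_gf_g\mu(g)=\val(F_k(0))$, which is given by \eqref{eq:key} and \eqref{eq:xi}. The last assertion follows from $\sum_gf_g\le\deg F=\rank_\Lambda\T^0$.

It remains to see that for $k\ge2$ the factors are distinct and account for the classical forms. As $Z^0=0$, every cuspidal family belonging to $\m$ is new at $N$, and $U_N$ acts on it as $-w_N$ times a diamond operator. So $\T^0$ is the quotient of Hida's usual $N$-new Hecke algebra that carries these families. By \cite[\S1]{Hida}, that algebra is \'etale over $\Lambda$ in each weight $k\ge2$, and its points there are the ordinary $p$-stabilized newforms of weight $k$ and tame level $N$.
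\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(5)]
We assume $\deg F\ge2$ and show that the product is a $p$-th power. The formula for $\mu$ then follows from (4). Keep the notation of Proposition~\ref{prop:upper}, and scale $\log_N$ so that $\log_N(\tau)=1$.

Since $R=\Z_p[Y]/(F_2)$ and $xR=tR$, the ring $S=R/(p,x^2)$ has $\F_p$-basis $1,x$. Over $S$ we have $b=0$, $d=1-x\log_N$ and $a=\chi d^{-1}$. Thus $c$ restricts to a homomorphism $G_L\to S$, where $L=\Q(\zeta_{Np})$. It is equivariant if $\Gal(L/\Q)$ acts on $S$ by
\[
d/a=\chi^{-1}(1-2x\log_N).
\]
It is unramified everywhere, because $c(G_p)=0$ and $c(\tau^{N-1})=N-1=0$ in $S$. Its image contains a unit, because $c(\sigma\tau\sigma^{-1}\tau^{-1})\equiv-2\pmod\m$. So every annihilator of the class group of $L$ acts as zero on $S$.

Let $\Theta=\frac1{Np}\sum n\sigma_n^{-1}$, summed over $0<n<Np$ prime to $Np$, where $\sigma_n(\zeta_{Np})=\zeta_{Np}^n$. By Stickelberger's theorem \cite[Theorem 6.10]{Wash}, $(q-\sigma_q)\Theta$ is integral and kills the class group for each $q$ prime to $Np$. The action on $S$ factors through the map $\sigma_n\mapsto\chi^{-1}(n)[n]\in\Z_p[\F_N^\times]$. If $q\equiv1\pmod N$ is a primitive root modulo $p$, this map sends $q-\sigma_q$ to a unit. Writing $n=i+Nj$ and setting $\chi(p\Z)=0$, we see that it sends $\Theta$ to
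\[
\sum_{i=1}^{N-1}s_i[i]^{-1},\qquad\text{where } s_i=\frac1p\sum_{j=0}^{p-1}j\,\chi(i+j).
\]
Here $s_0\in\Z_p$, since $p-1\nmid k_0$, and $s_{i+1}-s_i=\chi(i)$. So $s_i\equiv s_0+\sum_{j=1}^{i-1}j^{k_0-1}\pmod p$.

We obtain $\sum_is_i(1+2x\log_Ni)=0$ in $S$, whence $\sum_is_i\log_Ni=0$. As $\sum_i\log_Ni=0$, this says that $\log_N$ of the product vanishes.
\end{proof}

\begin{exmp}\label{ex:131}
We show that the factors $f_g$ in Theorem~\ref{thm:main}(4) are needed. Take $(N,p,k_0)=(131,5,2)$. The sum in (b) is $\log_N(5)$, and $5\equiv2^{46}$ with $2$ a primitive root modulo $131$, so (a)--(c) hold. One computes that $\sum_{i=1}^{130}i^2\log_N(i)^j$ is zero for $j=1$ and nonzero for $j=2$. By the criteria of Merel and Lecouturier (see \cite[\S1]{LMP}), this means that Mazur's cuspidal Eisenstein algebra of level $131$ has rank $2$. That algebra is a quotient of $R$, and $R$ is a domain because $\val(F_2(0))=1$. Hence $\deg F=2$.

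Let $k=5j$ with $j\in\{2,6,14,18\}$. The linear coefficient of $F_k$ is divisible by $5$ and independent of $j$ modulo $25$. With \eqref{eq:key}, this gives
\[
5^{-2}F_k(5Y)\equiv Y^2+\alpha Y+\beta j\pmod5
\]
for constants $\alpha\in\F_5$ and $\beta\in\F_5^\times$. The four discriminants are distinct, so one is not a square. In that weight there is a single class $g$, with $f_g=2$ and $\mu(g)=1$, whereas $\val(N-1)+\val(k)=2$.
\end{exmp}

\appendix

\section{Hida theory for modular symbols}\label{app}

Proposition~\ref{prop:hida} is usually stated in tame level $\Gamma_1(N)$. Since $p\mid N-1$, we give the standard argument directly for $\Gamma_0(N)$.

\begin{proof}[Proof of Proposition \ref{prop:hida}]
We treat $X$; the proof for $Z$ is the same. Put $\Phi=\Gamma_{N,1}\cap\Gamma_0(p^r)$ and $G=\Phi/\Gamma_{N,r}=(1+p\Z_p)/(1+p^r\Z_p)$. By \eqref{eq:two}, $\cM(\Gamma_{N,r})_G=\cM(\Phi)$. The decomposition
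\[
\Phi\smat100{p^{r-1}}\Gamma_{N,1}=\bigsqcup_{j\bmod p^{r-1}}\Phi\smat1j0{p^{r-1}}
\]
defines a map $\cM(\Gamma_{N,1})\to\cM(\Phi)$. Its composite with the natural projection, in either order, is $U_p^{r-1}$. Hence $(X_r)_G=X_1$.

Let $V=\cM(\Gamma_{N,r})/p$. By \eqref{eq:two}, the norm map $V_G\to V$ is the restriction map $\Hom(\Phi,\F_p)\to\Hom(\Gamma_{N,r},\F_p)$, whose kernel is $\Hom(G,\F_p)$. On homomorphisms, $U_p$ is the composite of restriction, conjugation by $\smat100p$, and corestriction from a subgroup of index $p$. The conjugation preserves diagonal entries, so $U_p$ acts on $\Hom(G,\F_p)$ as multiplication by $p$, which is zero.

The norm map $(X_r/p)_G\to X_r/p$ is therefore injective. As $G$ is a cyclic $p$-group, this forces $X_r/p$ to be free over $\F_p[G]$. Since $X_r$ has no $p$-torsion, it is free over $\Z_p[G]$. Compatible lifts of a basis of $X_1$ now give a basis of each $X_r$, and hence a basis of $X$ over $\Lambda$.
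\end{proof}

\end{document}
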